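# When does an additive basis of order $h$ contain a minimal basis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Nathanson proved in 1979 that an asymptotic basis of order 2 with enough representations contains a minimal asymptotic basis. We prove such a theorem for every order $h\ge3$ and find the critical exponent: $m^{h-2+\varepsilon}$ representations of every large $m$ suffice, while $m^{h-2-o(1)}$ do not. For $h=3$ we show that $\exp((\log m)^{8/9})$ pairwise disjoint representations suffice, while $\exp((\log m)^{1/121})$ do not. As applications, we obtain minimal bases in Waring's problem for every exponent and in the three primes theorem.

## 1. Introduction

Fix $h\geq 2$, and write $jA$ for the set of sums of $j$ elements of $A$, with $0A=\{0\}$. A set $A\subseteq\mathbb N_0$ is a *basis* (of order $h$) if $hA$ contains all large integers. It is *minimal* if no proper subset is a basis. A *representation* of $m$ is a tuple in $A^h$ with sum $m$. Let $r_A(m)$ be the number of representations, and let $f_A(m)$ be the largest number of representations whose sets of entries are pairwise disjoint. Put $A(x)=|A\cap[0,x]|$.

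### Previous results

For $h=2$, Erdős and Nathanson [5] proved that $A$ contains a minimal basis if $f_A(m)\ge c\log m$ for all large $m$, where $c>1/\log(4/3)$. They showed that no constant lower bound suffices [7]. Larsen and Larsen [11] showed that $\varepsilon\log m$ does not suffice for small $\varepsilon$; see also [10]. The threshold for order 2 is therefore logarithmic.

Extending the Erdős–Nathanson theorem to $h\ge3$ is a long-standing problem [12, 13]. Turturean [15] recently answered Erdős Problem 870 by showing that $C\log m$ representations by at most $h$ summands do not suffice, for any $C$. On the positive side, Chen [3] proved that the squares contain a minimal basis of order 4. To our knowledge, no lower bound on $r_A$ or $f_A$ was known to force a minimal subbasis for any $h\ge3$. (The function $f_A$ is the count used for higher orders in [6].)

### New results

From now on $h\ge3$ and $\beta=1-1/(3h)$.

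**Theorem 1.** *Let $A$ be a basis of order $h$ such that*
$$r_A(m)\ge A(m)^{h-2}\exp((\log m)^\beta)$$
*for all large $m$. Then $A$ contains a minimal basis of order $h$. In particular, this holds if $r_A(m)\ge m^{h-2+\varepsilon}$ for some $\varepsilon>0$ and all large $m$.*

**Theorem 2.** *Let $h=3$. If $f_A(m)\ge\exp((\log m)^{8/9})$ for all large $m$, then $A$ contains a minimal basis of order 3.*

**Theorem 3.** *For every $h\ge3$ there is a basis $A$ of order $h$ that contains no minimal basis of order $h$ and satisfies, for all large $m$,*
$$r_A(m)\ge m^{h-2-o(1)},\qquad f_A(m)\ge\exp((\log m)^{1/121}).$$

Thus the exponent $h-2$ is sharp for every $h$. For disjoint representations, no power of $\log m$ suffices once $h\ge3$, and the threshold for $h=3$ has the shape $\exp((\log m)^{\Theta(1)})$. We do not determine the threshold for $f_A$ when $h\ge4$.

**Corollary 4.**

(a) *If $k\ge2$ and $h>\min(2^k,k^2+k)$, the positive $k$-th powers contain a minimal basis of order $h$.*

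(b) *There is a set of primes such that every large odd integer is a sum of three of its elements, and no proper subset has this property.*

The criterion behind Theorem 1 also recovers Chen's theorem.

As in [5], we make an element $a$ necessary by destroying all representations of some large $n$ that omit $a$. For $h=2$ the representations of $n$ are disjoint and can be destroyed independently. For $h\ge3$ they overlap heavily. Our main tool, Lemma 7, is a random set that has no solutions to prescribed equations, yet retains part of any large "separated" family of tuples with superpolynomially small failure probability.

Intervals consist of integers, $[j]=\{1,\dots,j\}$, and $\|\cdot\|$ is distance to the nearest integer. Implied constants may depend on $h$.

## 2. A general criterion

For a vector $c$ of nonnegative integers write $|c|=\sum c_\nu$, and let $\mathbf 1=(1,\dots,1)$. Put
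$$\mathcal C=\{c\in\mathbb N_0^h:1\le|c|\le h\},\qquad\kappa=|\mathcal C|.$$
The only constant vector in $\mathcal C$ is $\mathbf 1$.

A finite family $\mathcal F\subset\mathbb Z^h$ is *separated* if $\tau\mapsto c\cdot\tau$ is injective on $\mathcal F$ for every $c\in\mathcal C$ with $|c|<h$. It is *strongly separated* if this holds for every $c\in\mathcal C\setminus\{\mathbf 1\}$. An integer occurs in at most $h$ tuples of a separated family.

Let $s_A(m)$ be the largest size of a strongly separated family of representations of $m$. Suppose each equation $c\cdot\tau=t$ with $c\in\mathcal C\setminus\{\mathbf 1\}$ holds for at most $\Delta$ representations of $m$. Then greedy selection gives
$$s_A(m)\ge r_A(m)/(\kappa\Delta).\tag{1}$$

**Theorem 5.** *Let $\gamma>1$ satisfy $\gamma^{h+1}<2$, and put $\Phi(K)=\exp((\log K)^\gamma)$. Let $A\subseteq\mathbb N_0$ and let $E\subseteq A$ be finite. Suppose that for all large $K$:*

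(H1) *every $m>\Phi(K)$ has a representation with all entries in $E\cup(K,\infty)$;*

(H2) *at most $\Phi(K)$ positive integers $m\le2^K$ have $s_A(m)<K$.*

*Then $A$ contains a minimal basis of order $h$.*

We prove this in Section 4. Its hypotheses hold with $E=\emptyset$ whenever
$$s_A(m)\gg\exp((\log m)^\beta)\quad\text{for all large }m.\tag{2}$$
Indeed, $\beta^{h+1}\ge1-\frac{h+1}{3h}>\frac12$, so we can take $\gamma>1/\beta$. Then $s_A(m)>h(K+1)$ for $K$ large and $m>\Phi(K)$, which gives both hypotheses.

**Proof of Theorem 1.** If $c_\nu\ne c_{\nu'}$, a representation of $m$ with $c\cdot\tau=t$ is determined by its entries in the other $h-2$ positions. So (1) holds with $\Delta=A(m)^{h-2}$, and (2) follows. ∎

**Proof of Corollary 4.** (a) Let $P=m^{1/k}$ and $F(\alpha)=\sum_{1\le x\le P}e^{2\pi i\alpha x^k}$. In the stated range we have the standard estimates
$$r_A(m)\gg P^{h-k},\qquad\int_0^1|F|^{h-1}\ll_\varepsilon P^{h-1-k+\varepsilon}.$$
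For $h>2^k$ these are Hua's results [16, Ch. 2]. For $h>k^2+k$ they follow from Vinogradov's mean value theorem [2] and the circle method [16].

For nonconstant $c$, the number of representations with $c\cdot\tau=t$ is at most
$$\iint\prod_\nu|F(\alpha+c_\nu\theta)|\,d\alpha\,d\theta\le\sum_{c_\nu\ne c_{\nu'}}\iint|F(\alpha+c_\nu\theta)|^{h-1}|F(\alpha+c_{\nu'}\theta)|\,d\alpha\,d\theta.$$
The map $(\alpha,\theta)\mapsto(\alpha+c_\nu\theta,\alpha+c_{\nu'}\theta)$ preserves measure on the torus. Each term therefore equals $\int|F|^{h-1}\int|F|\ll P^{h-k-1/2+\varepsilon}$. By (1), $s_A(m)\gg P^{1/3}$, so (2) holds.

(b) Take $h=3$ and $A=\{(p-1)/2:p\text{ an odd prime}\}$. Vinogradov's theorem [16, Ch. 3] gives $r_A(m)\gg m^2/(\log m)^3$, so Theorem 1 applies. ∎

**Remark (four squares).** Let $A=\{0,1,4,\dots\}$ and $h=4$. Write $m=4^jm_1$, with $j$ least such that $8\nmid m_1$. The representations of $m$ are $4^j$ times those of $m_1$, and Jacobi's formula gives $r_A(m_1)\gg m_1$.

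Given nonconstant $c$, choose three positions on which $c$ is nonconstant and fix the fourth square. Eliminating the position with least coefficient gives an equation $ux^2+vy^2=t'$ with $u\ge0$ and $v>0$. If $u>0$, it has $O(m_1^\varepsilon)$ solutions. If $u=0$, it determines $y$, and the remaining two squares have a fixed sum. Hence $\Delta\ll m_1^{1/2+\varepsilon}$ and $s_A(m)\gg m_1^{1/3}$.

This gives (H2). It also gives (H1) with $E=\{0\}$, since either $4^j>K$ or $m_1\ge m/K$. So Theorem 5 implies the theorem of [3].

## 3. Random solution-free sets

The first lemma uses an induction on the number of distinct classes that occur in a sum. This idea comes from Haight's and Ruzsa's constructions of sets with many differences and few sums [8, 14].

**Lemma 6.** *There are $\delta=\delta(h)\in(0,1)$ and jointly distributed random sets $U^0,U^1\subseteq\mathbb Z^h$ and $\Theta\subseteq\mathbb Z$ with the following properties.*

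(i) *Let $2\le j\le h$, and let $e_1,\dots,e_j\in\{0,1\}$ be not all equal. If each $x_p$ is an entry of a tuple in $U^{e_p}$, then $x_1+\dots+x_j\notin\Theta$.*

(ii) *$\Pr(t\in\Theta)\ge\delta$ for every integer $t$.*

(iii) *For every nonempty separated family $\mathcal F$ and $e\in\{0,1\}$,*
$$\Pr\big(|\mathcal F\cap U^e|<\delta|\mathcal F|\big)\le\frac1{\delta|\mathcal F|}.$$

*Proof.* We define finite label sets $\Lambda_0,\dots,\Lambda_{h-1}$, starting with $\Lambda_0=\{0,1\}$. For $0\le i\le h-2$, a *pattern of level $i$* is a sequence
$$P=((\lambda_1,\nu_1),\dots,(\lambda_j,\nu_j))\in(\Lambda_i\times[h])^j,\qquad 2\le j\le h,$$
whose labels $\lambda_p$ are not all equal. Let $\mathcal P_i$ be the set of these patterns, and put
$$\Lambda_{i+1}=\Lambda_i\times\{0,\dots,8h-1\}^{\mathcal P_i\times[h]}.$$
The sizes of all these sets depend only on $h$. For a label $\lambda$ occurring in $P$, let $c_{P,\lambda}$ be the vector whose $\nu$-th coordinate counts the occurrences of $(\lambda,\nu)$ in $P$. Then $1\le|c_{P,\lambda}|\le h-1$.

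For every pattern $P$ of every level, and every $\lambda$ occurring in $P$, choose independent uniform elements $\alpha_P,\theta_{P,\lambda}\in\mathbb R/\mathbb Z$. Give a pair $(e,\tau)\in\{0,1\}\times\mathbb Z^h$ the labels
$$\ell_0(e,\tau)=e,\qquad \ell_{i+1}(e,\tau)=\Big(\ell_i(e,\tau),\ \big(\lfloor8h\{\alpha_P\tau_\nu\}\rfloor\big)_{P\in\mathcal P_i,\,\nu\in[h]}\Big).$$
Let $U^e$ consist of those $\tau$ for which
$$\|\alpha_P\,c_{P,\lambda}\cdot\tau+\theta_{P,\lambda}\|\le\frac1{8h}\tag{3}$$
whenever $i\le h-2$, $\lambda=\ell_i(e,\tau)$, and $\lambda$ occurs in $P\in\mathcal P_i$. Let $\Theta$ consist of those $t$ with $\|\alpha_Pt+\sum_\lambda\theta_{P,\lambda}\|>1/4$ for every pattern $P$. Then $\Pr(t\in\Theta)=2^{-\sum_i|\mathcal P_i|}$, which gives (ii).

For (i), write $x_p=\tau^p_{\nu_p}$ with $\tau^p\in U^{e_p}$. For each $i=0,\dots,h-1$, partition $[j]$ according to the labels $\ell_i(e_p,\tau^p)$. These $h$ partitions successively refine one another, and each has between 2 and $h$ blocks. So the partitions at levels $i$ and $i+1$ coincide for some $i\le h-2$.

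Let $P=((\ell_i(e_p,\tau^p),\nu_p))_p$. For each label $\lambda$ in $P$, choose one tuple $\sigma^\lambda$ from the corresponding block. Every $p$ in that block has the same label at level $i+1$, so $\|\alpha_P(x_p-\sigma^\lambda_{\nu_p})\|\le1/(8h)$. Adding these inequalities and the inequalities (3) for the $\sigma^\lambda$ gives
$$\Big\|\alpha_P\sum_px_p+\sum_\lambda\theta_{P,\lambda}\Big\|\le\frac14.$$
Hence $\sum x_p\notin\Theta$.

For (iii), reveal the random variables level by level. At the start of level $i$ the labels $\ell_i$ are known. Restrict the surviving tuples to their most common label $\lambda$, losing a factor at most $|\Lambda_i|$. Then impose the conditions (3) for this label one at a time.

Suppose $N$ tuples survive before one such condition. Their values $c_{P,\lambda}\cdot\tau$ are distinct, and $\alpha_P,\theta_{P,\lambda}$ have not yet been revealed. The events (3) are therefore pairwise independent, each of probability $1/(4h)$. By Chebyshev's inequality, at least $N/(8h)$ tuples pass, except with probability at most $16h/N$. The total number of steps depends only on $h$, so (iii) holds for small enough $\delta$. ∎

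An *equation* is a pair $(j,t)\in[h]\times\mathbb Z$. A set $S$ *avoids* a set $\Xi$ of equations if $t\notin jS$ for all $(j,t)\in\Xi$. A tuple $\tau$ avoids $\Xi$ if its set of entries does, that is, if $c\cdot\tau\ne t$ whenever $(|c|,t)\in\Xi$.

**Lemma 7.** *There is a positive integer $C=C(h)$ with the following property. For every integer $Q\ge C$ and every set $\Xi$ of at most $Q$ equations, there is a random set $S\subseteq\mathbb Z$ that always avoids $\Xi$ and satisfies*
$$\Pr\big(|\mathcal F\cap S^h|<Q^{-C}|\mathcal F|\big)\le\exp(-(\log Q)^2)$$
*for every separated family $\mathcal F$ of at least $Q^C$ tuples, each of which avoids $\Xi$.*

*Proof.* We build $S$ as a union of many pieces. Step 1 prevents solutions within a piece. Step 2 uses Lemma 6 to prevent solutions across pieces. Each piece is exempt from some of the applications of Lemma 6, so that a few failures cannot spoil all the pieces.

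**Step 1: keeping one tuple.** Let $\eta=1/(8h\kappa Q)$, and choose $\alpha,\theta_1,\dots,\theta_h\in\mathbb R/\mathbb Z$ independently and uniformly. Put
$$V=\{x\in\mathbb Z:\|\alpha x-\theta_\nu\|\le\eta\text{ for some }\nu\}$$
if this set avoids $\Xi$, and $V=\emptyset$ otherwise.

Let $\tau$ avoid $\Xi$. With probability at least $1-4h\eta\kappa Q=1/2$, we have $\|\alpha(c\cdot\tau-t)\|>2h\eta$ whenever $(|c|,t)\in\Xi$. Given $\alpha$, with probability $(2\eta)^h$ we have $\|\alpha\tau_\nu-\theta_\nu\|\le\eta$ for all $\nu$. When both events occur, the displayed set contains the entries of $\tau$, and it avoids $\Xi$ by the triangle inequality. So for large $Q$,
$$\Pr(\tau\in V^h)\ge p:=Q^{-h-1}.$$
Consequently, for any finite family of tuples avoiding $\Xi$, the set $V^h$ contains a proportion at least $p/2$ of the family with probability at least $p/2$.

**Step 2: construction.** Put $b=\lceil\log Q\rceil$ and $G=C_0b$, where $C_0=C_0(h)$ is a large integer. Let $I$ be the set of pairs $i=(J_i,u)$ with $J_i\subseteq[G]$, $|J_i|=b$ and $u\in[Q^{h+2}]$. Then $|I|\le(eC_0)^bQ^{h+2}$. Choose independently:

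- copies $(U^0_g,U^1_g,\Theta_g)$ of the sets of Lemma 6, for $g\in[G]$;
- uniform bits $w_i(g)\in\{0,1\}$, for $i\in I$ and $g\in[G]$;
- copies $V_i$ of $V$, for $i\in I$.

Let $S$ be the set of all entries of tuples in $\bigcup_i\mathcal T_i$, where
$$\mathcal T_i=V_i^h\cap\bigcap_{g\in[G]\setminus J_i}U_g^{w_i(g)}.$$

Let $\Omega$ be the following event: for each $(j,t)\in\Xi$ and each $I'\subseteq I$ with $2\le|I'|\le h$, there is $g\notin\bigcup_{i\in I'}J_i$ such that $t\in\Theta_g$ and the bits $w_i(g)$, $i\in I'$, are not all equal. By Lemma 6(ii), the probability that $\Omega$ fails is at most
$$Q|I|^h(1-\delta/2)^{G-hb}\le\exp\Big(b\big(1+h(h+3+\log C_0)-\tfrac\delta2(C_0-h)\big)\Big).$$
Fix $C_0$ so that this is at most $1/2$.

On $\Omega$, the set $S$ avoids $\Xi$. To see this, take a solution and assign to each summand an index $i$ for which it is an entry of a tuple in $\mathcal T_i$. If only one index occurs, the solution lies in $V_i$, which is impossible. If several occur, $\Omega$ and Lemma 6(i) give a contradiction.

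**Step 3: survival.** For now we do not condition on $\Omega$. Reveal the bits, and then the sets $(U_g^0,U_g^1,\Theta_g)$ in order of $g$. Let $\mathcal F_i(g)$ consist of the tuples of $\mathcal F$ that lie in $U_{g'}^{w_i(g')}$ for all $g'\in[g]\setminus J_i$. Call $g$ *bad* if some $i$ satisfies
$$|\mathcal F_i(g-1)|\ge\delta^{g-1}|\mathcal F|\quad\text{and}\quad|\mathcal F_i(g)|<\delta^g|\mathcal F|.$$
By Lemma 6(iii), conditionally on the past, $g$ is bad with probability at most $\epsilon=|I|/(\delta^G|\mathcal F|)$. Both $|I|$ and $\delta^{-G}$ are $Q^{O(1)}$, so $eC_0\epsilon\le Q^{-2}$ when $C$ is large. The probability that at least $b$ values of $g$ are bad is therefore at most
$$\binom Gb\epsilon^b\le(eC_0\epsilon)^b\le\exp(-2(\log Q)^2).$$

Otherwise, choose a $b$-element set $J$ containing all the bad values. Each of the $Q^{h+2}$ indices $i=(J,u)$ loses no tuples at a bad step, so $|\mathcal F_i(G)|\ge\delta^G|\mathcal F|$. Now reveal the $V_i$. By Step 1, except with probability $(1-p/2)^{Q^{h+2}}\le e^{-Q/2}$, one of these indices satisfies
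$$|\mathcal F\cap\mathcal T_i|\ge\tfrac p2\,\delta^G|\mathcal F|\ge Q^{-C}|\mathcal F|.$$

Finally, condition on $\Omega$. This at most doubles the failure probability, which remains below $\exp(-(\log Q)^2)$. ∎

## 4. Proof of Theorem 5

We must destroy the representations of $n$ while leaving an initial segment of the basis untouched. We do so by thinning at $h$ nested scales. Call a tuple $\tau$ *$n$-free* if $c\cdot\tau\ne n$ for all $c\in\mathcal C$ with $|c|=h$.

**Proposition 8.** *There is an integer $C_1=C_1(h)\ge3$ with the following property. Let $D\subseteq\mathbb N_0$, and let $F_0\subseteq\dots\subseteq F_h$ be finite subsets of $\mathbb N_0$ with $|F_0|\ge C_1$. Let $a\in D\cap F_0$, $y\in D^{h-1}$ and $n=a+y_1+\dots+y_{h-1}$. Assume that*
$$n-c\cdot y\notin(h-|c|)F_h\quad\text{for all }c\in\mathbb N_0^{h-1}\text{ with }|c|\le h,\ c\ne\mathbf 1.\tag{4}$$
*Let $B$ be a set of at most $\exp((\log|F_0|)^2)$ integers. Suppose each $m\in B$ has a level $l\in\{0,\dots,h\}$ and a nonempty family $\mathcal F_m$ of representations in $D$ such that:*

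(a) *if $l<h$, all entries of $\mathcal F_m$ lie in $F_{l+1}$;*

(b) *if $l\ge1$, then $\mathcal F_m$ is a separated family of at least $|F_{l-1}|^{C_1}$ tuples, all $n$-free.*

*Then there is $D'\subseteq D$ with*
$$D\setminus D'\subseteq[0,n]\setminus F_0,\qquad B\cup\{n\}\subseteq hD',\qquad n\notin h(D'\setminus\{a\}).$$

*Proof.* For $l\in[h]$, let $\Xi_l$ consist of the equations
$$(j,\ n-c\cdot y-\sigma),\qquad j\in[h],\quad c\in\mathbb N_0^{h-1},\quad|c|\le h-j,\quad\sigma\in(h-j-|c|)F_{l-1}.$$
These sets increase with $l$, and their only equation with $j=h$ is $(h,n)$. Since $|\Xi_l|\ll|F_{l-1}|^{h-1}$, we have $|\Xi_l|\le Q_l:=|F_{l-1}|^h$ when $C_1$ is large. Take independent sets $S_l$ from Lemma 7, applied to $(\Xi_l,Q_l)$, and put
$$D'=D\cap\Big((n,\infty)\cup\{y_1,\dots,y_{h-1}\}\cup\bigcap_{l=1}^h(S_l\cup F_l)\Big).$$
Clearly $D\setminus D'\subseteq[0,n]\setminus F_0$ and $n\in hD'$.

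Consider a representation of $n$ in $D'$. Set aside the summands that are among the $y_\nu$, and let $c$ record their multiplicities. If $c=\mathbf 1$, the remaining summand is $a$. Otherwise, by (4), some remaining summand lies outside $F_h$. Then one of the $h$ sets $F_l\setminus F_{l-1}$ contains no remaining summand. For this $l$, the remaining summands outside $F_l$ lie in $S_l$, and the others lie in $F_{l-1}$. This gives a solution in $S_l$ to an equation of $\Xi_l$, which is impossible. Hence $n\notin h(D'\setminus\{a\})$.

Now let $m\in B$ have level $l$. If $l=0$, then $m\in hD'$ by (a). Suppose $l\ge1$. By (b), at most $\kappa Q_l$ tuples of $\mathcal F_m$ fail to avoid $\Xi_l$. When $C_1$ is large, discarding them leaves at least $Q_l^{hC}$ tuples.

Apply Lemma 7 to $S_1,\dots,S_l$ in turn. Except with probability $h\exp(-(\log Q_1)^2)$, some tuple has all its entries in $S_1\cap\dots\cap S_l$. By (a), its entries lie in $D'$. Since $Q_1=|F_0|^h$, a union bound over $B$ completes the proof. ∎

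Now let $A$ satisfy the hypotheses of Theorem 5. By (H1), there is $m_0\ge1$ with $hA\supseteq[m_0,\infty)$.

**Claim.** *Let $E\subseteq D\subseteq A$, with $A\setminus D$ finite and $hD\supseteq[m_0,\infty)$, and let $a\in D$. For every sufficiently large $M$ there are $n>M$ and $D'\subseteq D$ with*
$$D\setminus D'\subseteq(M,n],\qquad hD'\supseteq[m_0,\infty),\qquad n\notin h(D'\setminus\{a\}).$$

The Claim implies the theorem. List the elements of $A$ as $a_1,a_2,\dots$, each appearing infinitely often, and put $D_0=A$. If $a_s\in D_{s-1}$, obtain $D_s$ from the Claim, with $M\geq s$ so large that $E\subseteq[0,M]$. Otherwise put $D_s=D_{s-1}$.

Let $D_\infty=\bigcap D_s$. For each $m$ the sets $D_s\cap[0,m]$ stabilize, so $hD_\infty\supseteq[m_0,\infty)$. For each $a\in D_\infty$, arbitrarily large integers lie outside $h(D_\infty\setminus\{a\})$. So $D_\infty$ is a minimal basis.

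*Proof of the Claim.* Take $M$ so large that $F_0=[0,M]$ contains $a$, $E$ and $A\setminus D$. Put $Z=\exp((\log M)^2)$. For each $m\in[m_0,Z]$, fix a largest strongly separated family $\mathcal G_m$ of representations in $D$. It is nonempty.

For $l=1,\dots,h$, put $K_l=|F_{l-1}|^{C_1+1}$. Let $F_l$ consist of $F_{l-1}$ and the entries of all the families $\mathcal G_m$ with $|\mathcal G_m|<K_l$. We have $|\mathcal G_m|\ge s_A(m)-h|A\setminus D|$ and $Z\le2^M$. So (H2) gives
$$|F_l|\le|F_{l-1}|+hK_l\Phi(2K_l).$$
It follows that $\log|F_h|\ll(\log M)^{\gamma^h}$.

Let $X=|F_h|^{h(h+1)}$. Since $D$ is a basis, $|D\cap(M,X]|\gg|F_h|^{h+1}$. Choose $y_1,\dots,y_{h-1}$ independently and uniformly from this set, and put $n=a+\sum y_\nu$. For $c\ne\mathbf 1$, the quantity $n-c\cdot y=a+(\mathbf 1-c)\cdot y$ is a nonconstant affine function of $y$. So (4) fails with probability $O(1/|F_h|)$, and we can fix $y$ satisfying (4). Then $M<n\le hX$. Since $\gamma^{h+1}<2$, we have $\Phi(n)\le Z$.

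Let $B=[m_0,Z]\setminus\{n\}$. Give $m\in B$ the largest level $l$ for which $|\mathcal G_m|\ge K_l$, or level 0 if there is none. At level 0, take $\mathcal F_m=\mathcal G_m$. At the other levels, take the $n$-free tuples of $\mathcal G_m$. This discards at most $\kappa$ tuples, because $m\ne n$ and $\mathcal G_m$ is strongly separated.

Proposition 8 now gives $D'$. For $m>Z$, hypothesis (H1) with $K=n$ gives a representation with entries in $E\cup(n,\infty)$, and these entries lie in $D'$. ∎

## 5. Proof of Theorem 2

Let $h=3$. Disjoint triples with the same sum form a separated family, since the sum of two entries determines the third. They need not be strongly separated, so $n$ must be chosen more carefully.

It suffices to prove the Claim with $E=\emptyset$. Fix $\gamma\in(9/8,2^{1/5})$ and define $\Phi$ as before. For all large $K$,
$$f_D(m)\ge K+2\qquad\text{whenever }m>\Phi(K).\tag{5}$$
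Put $N_0=M$, and for $l=1,\dots,4$ put
$$K_l=(N_{l-1}+1)^{C_1},\qquad N_l=\lceil\Phi(K_l)\rceil.$$
Let $F_l=[0,N_l]$ for $l\le3$, and let $X=N_4^4$. Then $D(X)\gg N_4^{4/3}$.

**Choosing $n$.** Let $T$ be the set of sums $y_1+y_2\in(3N_4,X]$ of pairs $y\in D^2$ that satisfy (4). If $y$ violates (4), then $|(\mathbf 1-c)\cdot y|\le3N_3$ for some $c\ne\mathbf 1$ with $|c|\le 3$. So only $O(N_3D(X))$ pairs with entries at most $X$ violate (4).

Since $12N_3\in3D$, we can fix $y_1\in D\cap(3N_3,12N_3]$. For this $y_1$, only $O(N_3)$ values of $y_2$ violate (4). Hence $|T|\ge D(X)-O(N_4)\ge D(X)/2$. Combining the two counts gives
$$|2D\cap[0,X+a]|\ll N_3|T|.$$

Let $\rho(s)$ be the number of pairs in $D^2$ with sum $s$, and put
$$w(n)=\sum_{\substack{(x,x')\in D^2\\2x+x'=n}}\frac1{\rho(x+x')}.$$
Then $\sum_{n\le X+a}w(n)\le|2D\cap[0,X+a]|$. We can therefore choose $n\in a+T$ with $w(n)\ll N_3$. Call a pair $(x,x')\in D^2$ *rigid* if $2x+x'=n$ and $\rho(x+x')\le7K_3$. There are $O(N_3K_3)=O(N_3^2)$ rigid pairs.

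**Finding $n$-free representations.** If $m<n/3$, every representation of $m$ is $n$-free. We show that each $m\ge n/3$ with $m\ne n$ has $K_3$ disjoint $n$-free representations.

Suppose not. Take a maximal disjoint family of $n$-free representations, and let $U$ be its set of entries, so $|U|<3K_3$. Since $m>N_4$, (5) gives $K_4\ge N_3^3$ disjoint representations of $m$. One of them avoids $U$, the number $n/3$, and all members of rigid pairs. By maximality it is not $n$-free. It can therefore be ordered as $(x,x',z)$ with $2x+x'=n$.

The pair $(x,x')$ is not rigid, so there are more than $7K_3$ representations of $m$ of the form $(u,u',z)$. At most $6K_3$ of them meet $U$. Each of the eight vectors $c$ with $|c|=3$ and $c_1\ne c_2$ gives $c\cdot(u,u',z)=n$ for at most one of them. The other two vectors give $m$ and $3z$, neither of which equals $n$. So one of these representations is $n$-free and disjoint from $U$, a contradiction.

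**Conclusion.** Let $Z=\exp((\log M)^2)$ and $B=[m_0,Z]\setminus\{n\}$. Give $m\in B$ the largest level $l\in[3]$ for which $m>N_l$, or level 0 if there is none. Condition (a) of Proposition 8 is automatic, and (b) follows from (5) and the previous step. So Proposition 8 gives $D'$.

Since $\gamma^5<2$, we have $\Phi(n)\le Z$. By (5), each $m>Z$ has a representation in $D$ that avoids $[0,n]$, so $m\in3D'$. This proves the Claim, and hence Theorem 2. ∎

## 6. Proof of Theorem 3

As in [7, 10, 11], we create special integers, which we call *tests*, whose representations force every subbasis to meet prescribed sets. Our prescribed sets are arithmetic progressions.

### 6.1 Sets that meet every progression

We use the Kelley–Meka structure theorem [9] in the form proved by Bloom and Sisask [1, Theorem 5]. In a finite abelian group $G$, write $\mu_S=(|G|/|S|)1_S$ and $f*f'(z)=|G|^{-1}\sum_xf(x)f'(z-x)$. For a Bohr set $B$ of rank $d$, let $B_t$ be the Bohr set with its width multiplied by $t$. We recall that $|B_t|\ge(t/4)^d|B|$ for $0<t<1$. If $B$ is regular, then $|B_{1-t}|\ge(1-O(dt))|B|$.

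**Theorem (Kelley–Meka; Bloom–Sisask).** *Fix $\delta\in(0,1)$. Let $S\subseteq G$ have density $\alpha$, and let $p\ge1$. There is a regular Bohr set $B$ of rank $d\ll_\delta p^4\log^5(2/\alpha)$ with*
$$\log(|G|/|B|)\ll_\delta p^5\log(2p/\alpha)\log^6(2/\alpha),$$
*a regular Bohr set $B'=B_\rho$ with $\rho\asymp\delta\alpha/d$, and a set $S'\subseteq B$ contained in a translate of $S$, such that $|S'|\ge\frac34\alpha|B|$ and*
$$\Big(\frac1{|B'|}\sum_{z\in B'}\big|(\mu_{S'}-\mu_B)*(\mu_{S'}-\mu_B)(z)\big|^p\Big)^{1/p}\le\frac{|G|}{4|B|}.$$

**Lemma 9.** *Let $Y$ be large and $8\le k\le\exp((\log Y)^{1/14})$. Suppose each of $S_1,\dots,S_h\subseteq[-Y,Y]$ meets every $k$-term arithmetic progression in $[-Y,Y]$. Then $0\in S_1+\dots+S_h$.*

*Proof.* Let $H=\lfloor Y/10\rfloor$. Both $S_1$ and $S_2$ have at least $H/(2k)$ elements in $[H]$. By averaging, there is $v$ with $|v|<H$ such that $S=[H]\cap S_1\cap(S_2-v)$ has at least $H/k^3$ elements.

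It suffices to find a $k$-term progression $P\subseteq S+S$. Indeed, we then have $P+v\subseteq S_1+S_2$. Choose $u_\nu\in S_\nu\cap[k]$ for $\nu\ge4$. The progression $-(P+v+\sum_{\nu\ge4}u_\nu)$ lies in $[-Y,Y]$, so it meets $S_3$, as required.

Embed $S$ in a cyclic group $G$ of prime order between $4H$ and $8H$. A progression in $S+S$ in this group is also a progression of integers. Apply the theorem with $p=\log_2(4k)$ and a small absolute constant $\delta$.

For $z\in B'$, regularity gives $\mu_{S'}*\mu_B(z)\ge(1-O(\delta))|G|/|B|$. Also $\mu_B*\mu_B\le|G|/|B|$. Hence for $z\in B'\setminus(S'+S')$,
$$(\mu_{S'}-\mu_B)*(\mu_{S'}-\mu_B)(z)\le-\frac{|G|}{2|B|}.$$
It follows that $|B'\setminus(S'+S')|\le2^{-p}|B'|=|B'|/(4k)$.

Let $t=c/(dk)$, with $c>0$ a constant so small that $|B'_{1-kt}|\ge|B'|/2$. Then
$$|B'_t|\ge\exp(-O((\log k)^{12}))|G|>1,$$
so we can choose a nonzero $u\in B'_t$. For each $z\in B'_{1-kt}$, the progression $z,z+u,\dots,z+(k-1)u$ lies in $B'$. At most $|B'|/4$ of these progressions leave $S'+S'$. So one lies in $S'+S'$, and a translate of it lies in $S+S$. ∎

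### 6.2 The construction

Start with $A\cap[0,Y_0]=[1,Y_0]$, where $Y_0$ is large. At each stage $A\cap[1,Y]$ has been defined, and we call its elements *old*. Put
$$k=\lfloor\exp((\log Y)^{1/60})\rfloor,\qquad L=Y^{\lceil\log Y\rceil},\qquad g=Y^7,$$
$$N=hg^h,\qquad X=L(N+h),\qquad Y'=4X.$$
The stage defines $A\cap(Y,Y']$, and the next stage starts from $Y'$. Note that $Y'=L^{1+o(1)}$ and $\log Y'\sim(\log Y)^2$.

**Tests.** List the $k$-term progressions contained in $A\cap(\log Y,Y]$ as $W_1,\dots,W_R$, so $R\le Y^2$. The tests of this stage are the integers $m_i=X+iY^2$ for $i\in[R]$.

**Background.** Let
$$T=\{dg^i,\ g^h-dg^i:\ 0\le d\le g,\ 0\le i<h\}\subseteq[0,g^h].$$
Then $|T|\ll g$ and $hT=[0,N]$. To check the latter, write $t\in[0,N]$ as $jg^h+u$ with $0\le j<h$ and $0\le u\le g^h$. Write $u=u'-u''$, where $g^j\mid u'$, $0\le u'\le g^h$ and $0\le u''<g^j$. Expanding $u''$ and $u'$ in base $g$ gives
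$$t=\sum_{i<j}(g^h-d_ig^i)+\sum_{j\le i<h}d_ig^i,\qquad 0\le d_i\le g.$$
Define
$$A^-=\{x\in\{Lt:t\in T\}+[0,L]:\ x>Y,\ \ x\bmod Y^2\notin[1,Y]\},\qquad A^+=(X+L,Y'].$$

**Packets.** A packet has a length $d$, a modulus $q$, a residue $b$, and integer centres $t_1,\dots,t_d$ with sum $N$. Its $\nu$-th *part* consists of the integers within $10hL$ of $Lt_\nu$ that are congruent modulo $q$ to $b$ if $\nu=1$, and to $0$ if $\nu>1$. We use two types.

- Type I: one packet with $d=h$ for each prime $q\le Y^3$ and each class $b\bmod q$ that contains no $m_i$.
- Type II: one packet with $d=h-1$, $q=Y^4$ and $b=m_i-w$, for each $i\in[R]$ and $w\in W_i$.

There are $O(Y^6)$ packets. A *symbol* is either an element of $T$ or a part of a packet. Its *value* is, respectively, the element itself or the centre of the part. We choose the centres so that the following holds.

> $(*)$ Suppose a multiset of $h$ symbols includes a packet part, and its values sum to within $11h^2$ of $N$. Then it consists either of the $h$ parts of one type I packet, or of the $h-1$ parts of one type II packet and one element of $T$.

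To achieve this, choose the first $d-1$ centres of every packet independently and uniformly in $[N/(4h),N/(2h)]$. They determine the last centre. The sum of the values of a multiset is a nonconstant affine function of these variables unless, within each packet, all parts have the same multiplicity. Since $2(h-1)>h$, the multisets of this exceptional kind that include a packet part are exactly those listed in $(*)$.

There are $O(Y^6g^{h-1})=o(N)$ other multisets that include a packet part, and each violates $(*)$ with probability $O(1/N)$. So suitable centres exist. They lie in $[N/(4h),N-N/(4h)]$, so all parts lie in $(Y,X)$.

Let $A\cap(Y,Y']$ be the union of $A^-$, $A^+$ and all the packet parts. Note that $A^-\supseteq(Y,Y^2]$.

### 6.3 Representations of tests

**Lemma 10.** *Every representation of $m_i$ consists of an element of $W_i$ and $h-1$ elements greater than $Y$. Moreover, $r_A(m_i)\ge m_i^{h-2-o(1)}$ and $f_A(m_i)\ge k$.*

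*Proof.* Since $m_i\le X+L$, every summand is old, lies in $A^-$, or lies in a packet part. Assign to each summand a corresponding symbol, using $0\in T$ for old elements. Each summand is within $10hL$ of $L$ times the value of its symbol, so the values sum to within $11h^2$ of $N$. Some symbol is a packet part, since otherwise the summands would total at most $h(Lg^h+L)=X$. Thus $(*)$ applies.

A type I packet is excluded by its residue class. So $h-1$ summands come from the type II packet of some pair $(i',w)$. The last summand $x$ is old or lies in $A^-$, and it satisfies
$$x\equiv w+(i-i')Y^2\pmod{Y^4}.$$
Reducing modulo $Y^2$ shows that $x\notin A^-$. Hence $x$ is old and $x=w$. Since $|i-i'|<Y^2$, we get $i=i'$. This proves the first assertion.

Conversely, fix $w\in W_i$ and consider the packet of $(i,w)$. For $\nu\le h-2$, choose an element of the $\nu$-th part within $L$ of $Lt_\nu$. The integer that completes the sum to $m_i-w$ lies in the last part. This gives $\asymp(L/Y^4)^{h-2}=m_i^{h-2-o(1)}$ representations. Any integer greater than $Y$ occurs in a proportion $O(Y^4/L)$ of them. We can therefore greedily choose disjoint representations, one for each $w\in W_i$. ∎

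### 6.4 Representations of other integers

A *box* for $n$ consists of a representation $(p_1,\dots,p_h)$ of $n$ and an integer $q\ge1$ such that
$$p_\nu+qu\in A\cap(Y,\infty)\qquad\text{for all }\nu\in[h],\ u\in[-Y,Y].$$
All these elements are at most $n$, since every $p_\nu$ exceeds $qY$.

**Lemma 11.** *If $n\in(4hY,4hY']$ is not a test, then $n$ has a box and $r_A(n)\ge n^{h-1-o(1)}$.*

*Proof.* **Case 1: $n\le L(N+2)$.** Write $n=L(t_1+\dots+t_h)+u$ with $t_\nu\in T$. If $n\le2L$, take all $t_\nu=0$. Otherwise take $L<u\le2L$, which is possible because $hT=[0,N]$.

Choose integers $u_1,\dots,u_{h-1}$ independently and uniformly within $u/(4h^2)$ of $u/h$, and let $u_h$ complete the sum to $u$. Every $u_\nu$ lies in $[3u/(4h),5u/(4h)]$, so $u_\nu+[-Y,Y]\subseteq(Y,L]$. If $u\le Y^2$, this interval never meets $[1,Y]+Y^2\mathbb Z$. If $u>Y^2$, it does so with probability $O(1/Y)$.

Since $Y^2\mid L$, almost all choices give a box in $A^-$ with $p_\nu=Lt_\nu+u_\nu$ and $q=1$. There are $\gg u^{h-1}=n^{h-1-o(1)}$ choices.

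**Case 2: $L(N+2)<n\le X+3L$.** The nonzero integer $\prod_i|n-m_i|$ is at most $\exp(O(Y^2\log^2Y))$. By Chebyshev's estimate, this is less than the product of the primes up to $Y^3$. So some prime $q\le Y^3$ divides none of the $n-m_i$, and there is a type I packet for the class $n\bmod q$.

For $\nu<h$, choose $p_\nu$ in its $\nu$-th part within $L$ of $Lt_\nu$. The remaining summand $p_h$ has the correct residue and is within $(2h+2)L$ of $Lt_h$. Since $qY\le L$, each of these $\gg(L/q)^{h-1}=n^{h-1-o(1)}$ choices gives a box.

**Case 3: $n>X+3L$.** For almost all $p_1,\dots,p_{h-1}\in[L/(2h),L/h]$, the intervals $p_\nu+[-Y,Y]$ lie in $A^-$. The remaining summand satisfies $p_h+[-Y,Y]\subseteq(X+L,4hY']$. This interval lies in $A$, because the next stage includes $(Y',Y'^2]$. We obtain $\gg L^{h-1}=n^{h-1-o(1)}$ boxes with $q=1$. ∎

### 6.5 Completion of the proof

The ranges $(4hY,4hY']$ cover all large integers. An integer occurs in $O(n^{h-2})$ representations of $n$, so Lemma 11 gives $f_A(n)\ge n^{1-o(1)}$ when $n$ is not a test. For a test $m$ we have $\log m\sim(\log Y)^2$, and hence $k\ge\exp((\log m)^{1/121})$. With Lemmas 10 and 11, this proves both lower bounds in Theorem 3.

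Now let $D\subseteq A$ be a basis. By Lemma 10, at every sufficiently late stage $D$ meets all the progressions $W_i$.

Let $n\in(4hY,4hY']$ be large and not a test, and take a box for $n$. Consider the stage two steps later, with parameters $Y''$ and $k''$. Since $\log Y''\sim(\log Y)^4$, the elements of the box lie in $A\cap(\log Y'',Y'']$, and $k''\le\exp((\log Y)^{1/14})$. Consequently each set
$$S_\nu=\{u\in[-Y,Y]:p_\nu+qu\in D\}$$
meets every $k''$-term progression in $[-Y,Y]$. Lemma 9 gives $u_\nu\in S_\nu$ with $\sum u_\nu=0$. So $n=\sum(p_\nu+qu_\nu)$ is a representation in $D$ with all entries greater than $Y$.

Every large test also has a representation in $D$, and by Lemma 10 its entries exceed $\log Y$. Thus every large integer has a representation in $D$ whose least entry tends to infinity with that integer. It follows that $D$ remains a basis after any finite set is removed. In particular, $D$ is not minimal. ∎

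**Remark.** The first part of the proof of Lemma 10 also allows summands equal to 0, with symbol $0\in T$. It shows that no test is a sum of fewer than $h$ elements of $A$. So Theorem 3 also holds under the "at most $h$ summands" convention of [15].
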